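# Hermite–Padé approximation to an arbitrary system of exponentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuijlaars, Van Assche and Wielonsky found the strong asymptotics, in the whole plane, of the rescaled diagonal type I Hermite–Padé polynomials for $e^{-z},1,e^z$. We solve this problem for any number $m$ of exponentials, arbitrary distinct complex frequencies, arbitrary positive proportions of the degrees, and both types of approximation. We identify the limit sets of the zeros exactly and prove that they are connected for the type I polynomials. We also prove two-sided bounds with absolute constants, which give the zero distribution even when $m$ grows with the degree.

## 1. Introduction

Let $m\ge2$ and let $\lambda_1,\dots,\lambda_m\in\mathbb C$ be distinct. After scaling, $|\lambda_k|\le1$. For positive integers $\mathbf n=(n_1,\dots,n_m)$ put
$$N=\sum_k n_k,\qquad \omega(w)=\prod_k(w-\lambda_k)^{n_k},\qquad \Phi(w)=\frac{e^{Nzw}}{\omega(w)} .$$
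We use Hermite's formulas in the rescaled variable $z$.

**Type I.** For nonempty $S\subset\{1,\dots,m\}$ let
$$F_S(z)=\sum_{j\in S}\operatorname*{Res}_{w=\lambda_j}\Phi(w),\qquad F_j=F_{\{j\}},\qquad E=F_{\{1,\dots,m\}}.$$
Then $A_j=e^{-N\lambda_jz}F_j$ is a polynomial of degree $n_j-1$, and $E=\sum_jA_je^{N\lambda_jz}=O(z^{N-1})$ at $0$.

**Type II.** For $a\in\{1,\dots,m\}$ and $b\in\{1,\dots,m,\infty\}\setminus\{a\}$ let
$$G_{ab}(z)=\int_{\lambda_a}^{\lambda_b}\frac{dw}{\Phi(w)} .$$
A path to $\lambda_\infty$ requires $z\neq0$ and ends with a ray on which $\operatorname{Re}(zw)\to+\infty$. Then $B_j=z^{N+1}e^{N\lambda_jz}G_{j\infty}$ is a polynomial of degree $N-n_j$ with $B_j(0)\ne0$, and
$$B_je^{-N\lambda_jz}-B_ke^{-N\lambda_kz}=z^{N+1}G_{jk}.$$

### Previous results

- For $m=2$ (Padé approximation), Saff and Varga [13] found the zero distribution. Strong asymptotics are contained in [8].
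- For $m=3$ with frequencies $-1,0,1$, Stahl [14, 15] and Kuijlaars, Van Assche and Wielonsky [10] treated the diagonal type I problem. Theorems 2.8–2.11 of [10] give strong asymptotics everywhere. Type II was treated in [9], and Stahl [16] added results on non-diagonal quadratic polynomials.
- For general $m$, Wielonsky [18], Astafieva and Starovoitov [1], and Starovoitov and Kechko [17] obtained bounds for the zeros and asymptotics in the unscaled variable, that is, for bounded $Nz$.

To my knowledge, the limit curves and global strong asymptotics have not been determined for general frequencies for any $m\ge3$.

### What is new

Theorem 1 gives strong asymptotics near every point, for every configuration and both types, with no genericity assumption. Theorem 2 determines the limit sets and limit distributions of the zeros, and proves connectedness for $A_j$. Theorem 3 is uniform in $m$, the frequencies and the multi-index, and its dependence on $m$ is optimal up to a logarithm.

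Selecting saddle points by the topology of level sets is an established idea. It is used for other integrals in [3, 5, 6], and our type I rule is close to that of [5]. The treatment of coalescing saddles follows [2, 4, 11]. The lower bound in Theorem 3 uses Mahler's duality [12].

## 2. Results

Let $\mathcal A=\{\alpha\in(0,1)^m:\sum\alpha_k=1\}$. For $z\in\mathbb C$ and $\alpha\in\mathcal A$ put
$$\phi(w)=zw-\sum_k\alpha_k\log(w-\lambda_k),\qquad h=\operatorname{Re}\phi,\qquad Z(w)=\sum_k\frac{\alpha_k}{w-\lambda_k}.$$
In formulas involving $N$ we take $\alpha=\mathbf n/N$, so that $\Phi=e^{N\phi}$.

The *saddles* are the roots of $Z(w)=z$; there are at most $m$. A saddle $s$ has *height* $h(s)$. It has *order* $r\ge2$ if $\phi-\phi(s)$ vanishes to order $r$ at $s$, and it is *simple* if $r=2$. Around it, $r$ sectors where $h>h(s)$ (*hills*) alternate with $r$ sectors where $h<h(s)$ (*valleys*).

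The *peaks* are the poles $\lambda_k$, labelled $k$, and also $\infty$ if $z\ne0$. For distinct peaks $a,b$ define the pass height
$$p_{ab}(z)=\sup_{\text{paths }\gamma\text{ from }a\text{ to }b}\ \min_\gamma h .$$

Let $H$ be one of the functions $F_S$, $G_{ab}$. Define a sign $\varepsilon$ and a function $u=u_H$ by
$$H=F_S:\quad \varepsilon=1,\quad u=\max_{a\in S,\ b\notin S}p_{ab};\qquad\qquad H=G_{ab}:\quad\varepsilon=-1,\quad u=-p_{ab}.$$
In the maximum, $b$ runs over all peaks outside $S$, including $\infty$. Put $\Omega=\mathbb C\setminus\{0\}$ if $H$ is $E$ or some $G_{j\infty}$, and $\Omega=\mathbb C$ otherwise.

The *islands of level $t$* are the components of $\{h>t\}$, and the *sea* is $\{h<t\}$. We regard the peak $\infty$ as lying in the unbounded island. Thus two peaks share an island exactly when $t<p_{ab}$.

Let $T_t$ be the graph whose vertices are the islands of level $t$ and the saddles of height $t$. Each hill of such a saddle is an edge, joining the saddle to the island containing that hill. Lemma 5 shows that every island contains a peak and that $T_t$ is a forest.

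**Definition.** Let $z\in\Omega$ and $t=\varepsilon u(z)$.

- *Type I.* The peaks in an island of level $t$ are either all in $S$ or all outside $S$. Call the island, and the hills in it, *inner* or *outer* accordingly. A saddle of height $t$ is *active* if it has both an inner and an outer hill.
- *Type II.* The *active* saddles are those on the path in $T_t$ from the island of $a$ to the island of $b$.

By Lemma 5 an active saddle always exists. Let $\Gamma_H=\Gamma_H(\alpha)$ be the set of $z\in\Omega$ at which there are several active saddles or a non-simple one.

For $z\in\Omega\setminus\Gamma_H$, let $\psi(z)$ be the active saddle. Let $\kappa(z)$ be the square root of $1/\phi''(\psi)$ that points into the outer hill (type I) or the hill leading to $b$ (type II).

### Notation near an arbitrary point

Fix $(z_0,\alpha^0)\in\Omega\times\mathcal A$ and an active saddle $s$ of order $r=r_s$. By Levinson's normal form theorem [11], there is a local coordinate $w=w_s(\xi)$, analytic also in $(z,\alpha)$ near $(z_0,\alpha^0)$, such that
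$$\varepsilon\phi(w_s(\xi))=\theta_s+P_s(\xi),\qquad P_s(\xi)=-\frac{\xi^r}{r}+\sum_{l=1}^{r-2}x_{s,l}\,\xi^l. \tag{1}$$
Here $\theta_s$ and $x_{s,l}$ are analytic in $(z,\alpha)$. At the base point, $x_{s,l}=0$ and $w_s(0)=s$. For $r=2$ this is the Morse lemma with parameters.

At the base point, the rays $\xi^r>0$ bisect the valleys (type I) or the hills (type II). Orient them outward, and let $C_s$ be their sum with the following coefficients.

- *Type I:* $+1$ if the hill on the left is inner and the hill on the right is outer, $-1$ in the opposite case, and $0$ otherwise.
- *Type II:* $-1$ for the hill by which the path in $T_t$ arrives, $+1$ for the hill by which it leaves, and $0$ otherwise.

The coefficients sum to zero. Define
$$I_{s,k}(y)=\int_{C_s}\xi^k\exp\Big(-\frac{\xi^r}r+\sum_{l=1}^{r-2}y_l\xi^l\Big)d\xi .$$
Let $\sum_{k=0}^{r-2}b_{s,k}\xi^k$ be the remainder of $w_s'(\xi)$ on division by $P_s'(\xi)$. Note that $b_{s,0}\neq0$ near the base point.

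**Theorem 1 (strong asymptotics).** Fix the frequencies and let $N\to\infty$.

**(a)** The set $\mathcal O=\{(z,\alpha):z\in\Omega\setminus\Gamma_H(\alpha)\}$ is open. On it, $\psi$ and $\kappa$ are continuous, holomorphic in $z$, and satisfy $\kappa^2=-\psi'$. Uniformly for $(z,\mathbf n/N)$ in compact subsets of $\mathcal O$,
$$F_S(z)=\frac{\kappa}{\sqrt{2\pi N}}\,\frac{e^{Nz\psi}}{\omega(\psi)}\Big(1+O\big(\tfrac1N\big)\Big),\qquad 
G_{ab}(z)=\kappa\sqrt{\frac{2\pi}N}\,\frac{\omega(\psi)}{e^{Nz\psi}}\Big(1+O\big(\tfrac1N\big)\Big). \tag{2}$$
For $\mathbf n/N$ in a compact subset of $\mathcal A$, these formulas are also uniform near $z=\infty$ for $F_j$ and $G_{j\infty}$, and near $z=0$ for $E$ and $G_{j\infty}$.

**(b)** Every $(z_0,\alpha^0)\in\Omega\times\mathcal A$ has a neighbourhood on which, uniformly and for some $\eta>0$,
$$H(z)=c_H\sum_s e^{N\theta_s}\sum_{k=0}^{r_s-2}\frac{b_{s,k}+O(1/N)}{N^{(k+1)/r_s}}\,I_{s,k}(y_s)+O\big(e^{N(u(z)-\eta)}\big). \tag{3}$$
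Here $s$ runs over the saddles active at $(z_0,\alpha^0)$, and $y_{s,l}=N^{1-l/r_s}x_{s,l}$. The constant $c_H$ is $1/(2\pi i)$ for type I and $1$ for type II.

For frequencies $-1,0,1$ and equal weights,
$$\phi''(w)=\frac{3w^4+1}{3w^2(w^2-1)^2},$$
which produces the factor $(3\psi^4+1)^{-1/2}$ of [10]. For $r=3$, the integrals $I_{s,k}$ are multiples of rotated Airy functions and their derivatives.

Every higher order also occurs. For the $m$-th roots of unity with equal weights, $Z(w)=w^{m-1}/(w^m-1)$. At $z=0$ the only saddle is $w=0$, of order $m$. For $m=4$, formula (3) therefore describes $A_j$ near $0$ by Pearcey integrals.

Let $\nu_H$ be $1/N$ times the counting measure of the zeros of $H$ in $\Omega$.

**Theorem 2 (zeros).** Let $\alpha\in\mathcal A$.

**(a)** The function $u_H$ is continuous and subharmonic on $\Omega$. The support of $\mu_H=\frac1{2\pi}\Delta u_H$ is exactly $\Gamma_H$. This set is a locally finite union of analytic arcs and their endpoints. On each arc, with $\psi_\pm$ the boundary values of $\psi$,
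$$d\mu_H=\tfrac1{2\pi}|\psi_+-\psi_-|\,|dz|.$$

**(b)** If $N\to\infty$ and $\mathbf n/N\to\alpha$, then $\nu_H\to\mu_H$ vaguely on $\Omega$. Every compact subset of $\Omega\setminus\Gamma_H$ is eventually free of zeros.

**(c)** The sets $\Gamma_{F_j}$ and $\Gamma_{G_{j\infty}}$ are compact and carry masses $\alpha_j$ and $1-\alpha_j$. Along any sequence as in (b), the zero sets of $A_j$ and $B_j$ converge to them in the Hausdorff metric.

**(d)** The set $\Gamma_{F_j}$ is connected.

Part (d) fails for type II: in [9] the zeros of one polynomial accumulate on two disjoint arcs.

**Theorem 3 (uniform bounds).** Suppose that all $n_k\ge2$. For $z\ne0$ put
$$d=\min_{j\ne k}|\lambda_j-\lambda_k|,\qquad X=\frac Nd\Big(|z|+\frac1{|z|}\Big),\qquad \varrho=\frac{\min(1,|z|)}{100N}.$$
There is an absolute constant $C$ such that, for all $m$, all frequencies, all such $\mathbf n$ and all $H$,
$$|H(z)|\le X^{C}e^{Nu(z)},\qquad \max_{|\zeta-z|\le\varrho}|H(\zeta)|\ge X^{-Cm}e^{Nu(z)}. \tag{4}$$
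If $\chi\in C_c^2(\Omega)$ is supported in $|z|\le R$, then
$$\Big|\int\chi\,d\nu_H-\int\chi\,d\mu_H\Big|\le C_R\,\frac{m\log(N/d)}N\,\|\Delta\chi\|_\infty, \tag{5}$$
where $C_R$ depends only on $R$. Here $u$ and $\mu_H$ are taken at $\alpha=\mathbf n/N$.

For the classical system, $\lambda_k=(k-1)/m$, the right side of (5) tends to zero whenever $m=o(N/\log N)$. No balance between the degrees is required. Section 6 ends with an example showing that the loss in the lower bound (4) must be at least exponential in $m$.

Finally, we extend the convergence theorem for quadratic approximants [10, Theorem 2.13] to every degree.

**Corollary 4.** Fix $m$, and let $\lambda_k=(k-1)/m$ and $n_k=n$. Let $W_1,\dots,W_{m-1}$ be the roots of $\sum_kA_k(z)W^{k-1}$. Put $v=\max_ku_{F_k}-u_E\ge0$. For $z\ne0$ outside $\Gamma_E\cup\bigcup_k\Gamma_{F_k}$, as $n\to\infty$,
$$\prod_i\min\{1,|e^{-nz}W_i-1|\}\asymp e^{-Nv(z)} .$$
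Thus some root is asymptotic to $e^{nz}$ exactly when $v(z)>0$, and its relative error is then exponentially small.

## 3. The topology of the level sets

**Lemma 5.** Fix $z$, $\alpha$ and $t\in\mathbb R$.

(a) Every bounded island contains a pole. There is exactly one unbounded island if $z\ne0$, and none if $z=0$. The sea is connected.

(b) Let $z\ne0$ and $R_z=2+4/|z|$. From each $w$ with $|w|\ge R_z$ there starts a ray in $\{|w|\ge R_z/2\}$, with direction $e^{\pm i\pi/4}\bar z$, along which $h$ increases with slope at least $|z|/5$. In particular, bounded islands lie in $|w|<R_z$.

(c) $T_t$ is a forest.

(d) If $t=p_{ab}$, the islands of $a$ and $b$ are distinct and lie in the same component of $T_t$.

*Proof.* (a) The maximum principle excludes bounded islands without poles. The minimum principle excludes bounded components of the sea. If $z=0$, then $h\to-\infty$ at infinity, and we are done.

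If $z\neq0$, then $h(Re^{i\theta})/R\to\operatorname{Re}(ze^{i\theta})$ in $C^1$ as $R\to\infty$. So $\{h>t\}$ and $\{h<t\}$ each meet every large circle in one arc. These arcs contain $R\bar z/|z|$ and $-R\bar z/|z|$ respectively. Each set therefore has exactly one unbounded component.

(b) For $|w|\ge R_z/2$ we have $|Z(w)|\le|z|/2$. Seen from a point with $|w|\ge R_z$, the disc of radius $R_z/2$ subtends an angle at most $\pi/3$. One of the two rays therefore misses it. The slope on that ray is at least $(\cos\frac\pi4-\frac12)|z|>|z|/5$.

(c) Choose a saddle $s$ of height $t$ and one of its hills. Leave $s$ along the bisectors of the two adjacent valleys, and join the ends in the sea. This gives a closed curve $\sigma_s$ that passes once through $s$ and has $h<t$ elsewhere.

Consider a curve in $\{h\ge t\}$ that passes once through $s$, from the chosen hill to another hill. It crosses $\sigma_s$ at $s$ and meets it nowhere else. The winding number of $\sigma_s$ therefore changes by $\pm1$ along it, so it is not closed. A cycle in $T_t$ would give a closed curve of this kind.

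(d) The islands are distinct because a path inside one island has $\min h>t$.

The set $\{h\ge t\}$ is the union of the closures of the finitely many islands. Two such closures can meet only at saddles. Hence its components correspond to those of $T_t$, and at most one is unbounded.

If $a$ and $b$ lay in different components, one of these would be compact. The boundary of a small neighbourhood of it would be a compact subset of the sea separating $a$ from $b$. This would give $p_{ab}<t$. ∎

**Lemma 6.** Fix $(z_0,\alpha^0)\in\Omega\times\mathcal A$, with $u_0=u(z_0,\alpha^0)$, and a small $\ell>0$. For each active saddle $s$, let $c_s$ be the part of $C_s$ in $|\xi|\le\ell$. At the base point there is a contour
$$\gamma=\sum_sw_s(c_s)+\gamma',\qquad \sup_{\gamma'}\varepsilon h<u_0 .$$
For type I it is a cycle with winding number $\mathbf 1_S(k)$ about each $\lambda_k$. For type II it is a path from $a$ to $b$.

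For each active $s$ there is also a curve $\gamma_s^*$ through $s$ on which $\varepsilon h>u_0$ except at $s$. For all $(z,\alpha)$ near the base point,
$$\min_{\gamma_s^*}\varepsilon h\ \le\ u(z,\alpha)\ \le\ \max_\gamma\varepsilon h. \tag{6}$$

*Proof. Type I.* The union of the inner islands is bounded, and its oriented boundary has the required winding numbers. This boundary consists of finitely many analytic closed curves and arcs ending at saddles. Each has the sea on its right.

Push each curve or arc slightly into the sea, keeping its endpoints, so that it leaves and reaches saddles along the bisectors of the adjacent valleys. No pole is crossed. Near a saddle, a bisector between two inner hills is traversed in both directions and cancels. What remains at level $u_0$ is the set of active saddles, with the coefficients defining $C_s$. This gives $\gamma$.

For $\gamma_s^*$, cross $s$ along the bisectors of an inner and an outer hill. Continue inside the two islands to peaks. This path gives the lower bound in (6). Every path from $S$ to a peak outside $S$ meets $\gamma$, which gives the upper bound.

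*Type II.* Follow the path in $T_t$, where $t=-u_0$. Cross saddles along bisectors of hills, and otherwise stay inside islands. This gives $\gamma$ and the upper bound.

Take $\gamma_s^*=\sigma_s$ from the proof of Lemma 5(c), using the hill by which $\gamma$ arrives. Its winding numbers at $a$ and $b$ differ, the winding number at $\infty$ being $0$. So it meets every path from $a$ to $b$, which gives the lower bound.

In both cases a terminal ray remains admissible for nearby parameters, and $h$ grows linearly on it, uniformly. ∎

**Lemma 7.** The function $u$ is continuous on $\Omega\times\mathcal A$. It is harmonic in $z$ near $z_0$ if and only if $z_0\notin\Gamma_H$, and then $\psi=2\varepsilon\,\partial u/\partial z$. The assertions about $\mathcal O$, $\psi$ and $\kappa$ in Theorem 1(a) hold.

*Proof.* Both bounds in (6) tend to $u_0$ as $(z,\alpha)\to(z_0,\alpha^0)$. This proves continuity.

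Suppose that $z_0\notin\Gamma_H(\alpha^0)$. The active saddle continues analytically to a simple saddle $s(z,\alpha)$. Near it, move $\gamma$ and $\gamma_s^*$ with the coordinate (1), and reconnect them by short arcs to their unchanged parts. For nearby parameters, $s(z,\alpha)$ is the strict maximum of $\varepsilon h$ on the first curve and the strict minimum on the second. Inequality (6) applies to the new curves, so
$$u(z,\alpha)=\varepsilon h(s(z,\alpha)).$$
This is harmonic in $z$, and $2\varepsilon\,\partial u/\partial z=s(z,\alpha)$.

Conversely, fix $\alpha^0$ and suppose that $u$ is harmonic near $z_0$. Let $s$ be any active saddle at $z_0$. As $z\to z_0$, the points at which $\varepsilon h$ is minimal on $\gamma_s^*$ tend to $s$. Hence (6) gives
$$u(z)\ge u(z_0)+\varepsilon\operatorname{Re}\big(s(z-z_0)\big)+o(|z-z_0|).$$
Differentiability forces $s=2\varepsilon\,\partial_zu(z_0)$, so the active saddle is unique.

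The same argument applies at nearby points. The holomorphic function $\psi=2\varepsilon\,\partial_zu$ therefore satisfies $Z(\psi(z))=z$. Thus $Z'(\psi)\psi'=1$, the saddle is simple, and $z_0\notin\Gamma_H$.

The two implications together show that $\mathcal O$ is open and that $\psi=s(z,\alpha)$ locally. Since $\phi''=-Z'$, we have $\kappa^2=-\psi'$. The sign of $\kappa$ varies continuously, because $\kappa$ is the direction at the saddle of the moved path between peaks. ∎

**Lemma 8.** The following hold locally uniformly in $\alpha$.

(a) For $H=F_j$ or $G_{j\infty}$ and large $|z|$, we have $z\notin\Gamma_H$ and $\psi=\lambda_j+\alpha_j/z+O(z^{-2})$.

(b) For $H=E$ or $G_{j\infty}$ and small $z\ne0$, we have $z\notin\Gamma_H$ and $\psi=1/z+O(1)$.

*Proof.* (a) Put $\xi=z(w-\lambda_j)$. Up to a term independent of $\xi$,
$$h=\operatorname{Re}\xi-\alpha_j\log|\xi|-\sum_{k\ne j}\alpha_k\log\Big|1+\frac{\xi}{z(\lambda_j-\lambda_k)}\Big| .$$
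The last sum tends to $0$ locally uniformly as $z\to\infty$. It is bounded above everywhere by a constant times $|\xi|/|z|$.

The limit function has a simple saddle at $\xi=\alpha_j$. This is its strict maximum on the circle $|\xi|=\alpha_j$ and its strict minimum on the positive axis. The circle separates $j$ from all other peaks, and the axis joins $j$ to $\infty$.

Move these curves as in Lemma 7. Then $u_{F_j}$ and $p_{j\infty}$ both equal the height of the perturbed saddle $\xi=\alpha_j+O(1/z)$. This height is harmonic in $z$, so Lemma 7 applies.

(b) Put $\xi=zw$, so that
$$h-\log|z|=\operatorname{Re}\xi-\sum_k\alpha_k\log|\xi-z\lambda_k|\ \ge\ \operatorname{Re}\xi-\log(|\xi|+|z|).$$
Repeat the argument with the circle $|\xi|=1$, which separates all poles from $\infty$, and the path from $z\lambda_j$ to $0$ and then along the positive axis. ∎

## 4. Proof of Theorem 1

We prove (b) first. Take the contour of Lemma 6, move each $w_s(c_s)$ with the parameters, and reconnect it by short arcs. On a sufficiently small neighbourhood of the base point,
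$$H(z)=c_H\sum_se^{N\theta_s}\int_{c_s}w_s'(\xi)e^{NP_s(\xi)}d\xi+O\big(e^{N(u(z)-\eta)}\big). \tag{7}$$

Drop the index $s$. We may assume that $w(\xi)$ is holomorphic and uniformly bounded on a fixed neighbourhood of $|\xi|\le2\ell$, and that the zeros of $P'$ lie in $|\xi|<\ell/2$.

Let $\ell\le\rho\le2\ell$, and let $g$ be holomorphic on $|\xi|\le\rho$, with supremum norm $\|g\|_\rho$. Divide it by $P'$:
$$g=\mathsf Rg+P'\,\mathsf Qg,\qquad \deg\mathsf Rg\le r-2.$$
Hermite's interpolation formula and the maximum principle give $\|\mathsf Rg\|_\rho+\|\mathsf Qg\|_\rho\le C_0\|g\|_\rho$, uniformly in $\rho$ and the parameters.

Put $\mathsf Lg=-(\mathsf Qg)'$. Applying Cauchy's estimate $k$ times, and reducing the radius by $\ell/k$ each time, gives
$$\|\mathsf L^kg\|_\ell\le(C_1k)^k\|g\|_{2\ell}.$$
Integration by parts gives
$$\int_cge^{NP}d\xi=\int_c(\mathsf Rg)e^{NP}d\xi+\frac1N\big[(\mathsf Qg)e^{NP}\big]_{\partial c}+\frac1N\int_c(\mathsf Lg)e^{NP}d\xi .$$
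Start with $g=w'$ and iterate $M=\lfloor N/(eC_1)\rfloor$ times. For $1\le k\le M$,
$$(C_1k/N)^k\le(C_1k/N)\,e^{1-k}.$$
There are three kinds of terms.

- The polynomial terms add up to $\sum_{k<M}N^{-k}\mathsf R\mathsf L^kg=\mathsf Rg+O(1/N)$, coefficientwise.
- The boundary terms at $0$ cancel, because the coefficients of $c$ sum to zero. At the other endpoints, $\operatorname{Re}P\le-\ell^r/(2r)$ for nearby parameters. Their sum is exponentially small.
- The last integral contributes $O(\exp(-M+N\max_c\operatorname{Re}P))$. Since $\max_c\operatorname{Re}P=0$ at the base point, this is exponentially small after shrinking the neighbourhood.

Extending $c$ to the infinite rays $C_s$ makes another exponentially small error. The functions $\operatorname{Re}\theta_s$ and $u$ are continuous and agree at the base point. After shrinking the neighbourhood and $\eta$, all these errors are therefore absorbed in the error term of (7). Rescaling $\xi$ by $N^{-1/r}$ yields (3).

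On $\mathcal O$ there is one active saddle, of order $2$. Choose the sign of $\xi$ so that $C_s$ is the real line with its usual orientation. Then $I_{s,0}=\sqrt{2\pi}$. Also $b_{s,0}=w_s'(0)$ equals $i\kappa$ for type I and $\kappa$ for type II. This proves (2) locally, hence on compact sets.

For the last assertion of (a), use Lemma 8. In each case listed there, $|\kappa|\asymp1/|z|$. The degrees and vanishing orders from Section 1 then show that the quotient of $H$ by its main term in (2) is bounded near $\infty$ or $0$, respectively, for each fixed $\mathbf n$. The singularity is removable, and the maximum principle extends the $O(1/N)$ estimate from a fixed circle. ∎

## 5. Proofs of Theorem 2 and Corollary 4

### Parts (a)–(c)

Near $z_0\in\Omega$, the bounded saddles $s_i$ are holomorphic functions of a suitable root of $z-z_0$. They are distinct for $z\ne z_0$. If $z_0=0$ there is also a saddle $w\sim1/z$, but its height tends to $-\infty$, so it is not active.

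We have
$$\frac d{dz}\big[\phi(s_i)-\phi(s_l)\big]=s_i-s_l\not\equiv0 .$$
So, in a small disc, equal heights occur only at $z_0$ and on finitely many analytic arcs issuing from $z_0$. Between these arcs, $u$ equals a single branch $\varepsilon h(s_i)$.

By Lemma 7, an arc belongs to $\Gamma_H$ exactly when the branches on its two sides differ. There are no isolated points in $\Gamma_H$, since isolated singularities of a bounded harmonic function are removable. This proves the description of $\Gamma_H$. In particular, it has area zero.

Let $N\to\infty$ with $\mathbf n/N\to\alpha$. The subharmonic functions $N^{-1}\log|H|$ are locally uniformly bounded above, by (7). By (2) they converge to $u$ off $\Gamma_H$.

A locally uniformly upper bounded sequence of subharmonic functions on a domain either tends locally uniformly to $-\infty$ or has a subsequence converging in $L^1_{\rm loc}$ [7, Theorem 4.1.9]. Applying this to every subsequence gives $N^{-1}\log|H|\to u$ in $L^1_{\rm loc}(\Omega)$. Hence $u$ is subharmonic and $\nu_H\to\mu_H$.

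Lemma 7 identifies the support of $\mu_H$. Its density on an arc is $1/(2\pi)$ times the jump of the normal derivative of $u$, and this jump is $|\psi_+-\psi_-|$. There are no atoms, since $u$ is continuous. Formula (2) excludes zeros from compact sets off $\Gamma_H$. This proves (a) and (b).

Compactness in (c) follows from Lemma 8. Let $U\Subset\Omega$ be a smoothly bounded domain whose boundary misses $\Gamma_H$. Gauss's formula gives
$$\mu_H(U)=\frac{\varepsilon}{2\pi i}\int_{\partial U}\psi\,dz. \tag{8}$$
A large disc for $F_j$, and a large annulus for $G_{j\infty}$, give the masses $\alpha_j$ and $1-\alpha_j$.

By Theorem 1(a), including its uniformity at $0$ and $\infty$, all zeros of $A_j$ and $B_j$ approach the respective supports. By (b), every point of a support attracts zeros. This proves (c).

### Part (d)

Let $H=F_j$ and suppose that $\Gamma_H$ is disconnected. Choose a positively oriented smooth Jordan curve $J$, avoiding $\Gamma_H$ and $0$, with points of $\Gamma_H$ on both sides. Then
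$$0<\mu_H(\operatorname{int}J)<\alpha_j. \tag{9}$$

Since $Z\circ\psi$ is the identity, $\psi$ is injective. So $J'=\psi(J)$ is a smooth Jordan curve avoiding the poles. Integrating (8) by parts,
$$\mu_H(\operatorname{int}J)=-\frac1{2\pi i}\oint_{J'}Z(w)\,dw=-\sum_k\alpha_k\operatorname{ind}_{J'}(\lambda_k). \tag{10}$$
By (9), $J'$ is negatively oriented. The tangents of $J$ and $J'$ thus have turning numbers $1$ and $-1$, so $\psi'$ has winding number $-2$ along $J$. Since $\kappa^2=-\psi'$, the winding number of $\kappa$ is $-1$.

We claim that $\psi-\lambda_j$ has the same winding number as $\kappa$.

For $z\in J$ there is just one inner island. It is bounded and its only peak is $j$. It contains no saddle: by Lemma 5(c), two hills of such a saddle would lie in distinct higher islands inside it, and each of these would contain a peak.

The steepest ascent curve from $\psi$ into this island is therefore defined for all $\tau\ge0$ by
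$$\phi(\beta_z(\tau))=\phi(\psi(z))+\tau^2/2,\qquad \beta_z(\tau)=\psi(z)-\kappa(z)\tau+O(\tau^2).$$
It is continuous in $(z,\tau)$, by the Morse lemma near $\tau=0$ and the implicit function theorem afterwards.

By Lemma 5(b), these curves are uniformly bounded for $z\in J$. So for large $\tau$, uniformly in $z$, the point $\beta_z(\tau)$ lies in an arbitrarily small disc about a pole. That disc belongs to the island of the pole, so the pole is $\lambda_j$.

For $\tau>0$, the function $z\mapsto\psi(z)-\beta_z(\tau)$ does not vanish on $J$. Its winding number is thus independent of $\tau$. It equals that of $\kappa$ for small $\tau$ and that of $\psi-\lambda_j$ for large $\tau$. This proves the claim.

Hence $\operatorname{ind}_{J'}(\lambda_j)=-1$. All indices in (10) are $0$ or $-1$, so $\mu_H(\operatorname{int}J)\ge\alpha_j$. This contradicts (9). ∎

### Proof of Corollary 4

For large $n$ we have $F_m(z)\ne0$, and the numbers $Y_i=e^{-nz}W_i$ are the roots of $\sum_kF_kY^{k-1}$. This polynomial has the value $E$ at $Y=1$. By the usual comparison of coefficients with the Mahler measure,
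$$\max_k|F_k|\asymp|F_m|\prod_i\max(1,|Y_i|).$$
Therefore
$$\frac{|E|}{\max_k|F_k|}\asymp\prod_i\frac{|1-Y_i|}{\max(1,|Y_i|)}\asymp\prod_i\min(1,|1-Y_i|).$$
By (2), the left side is comparable to $e^{-Nv(z)}$. ∎

## 6. Proof of Theorem 3

In this section $C$ denotes varying absolute constants. We will use
$$X\ge N\ge2m,\qquad |z|^{\pm1}\le 2X/N,\qquad 2/d\le X/N,\qquad R_z\le3X.$$
Write $H[g]$ for the residue sum or integral defining $H$, with an extra factor $g(w)$ inserted.

### Step 1. Upper bounds

Let $g=\prod_k(w-\lambda_k)^{-q_k}$ with $q_k\in\{0,1,2\}$, and let $q=\sum q_k$. We prove
$$|H[g](z)|\le X^{C+q}e^{Nu(z)}. \tag{11}$$
The case $g=1$ is the first inequality in (4).

The discs $D_k=\{|w-\lambda_k|\le1/X\}$ are disjoint, since $1/X\le d/8$. Put
$$\tilde h(w)=\operatorname{Re}(zw)-\sum_k\alpha_k\log\max\{|w-\lambda_k|,1/X\}.$$
Then $\tilde h\le h$, with equality outside the interiors of the discs. The function $\tilde h$ is $2X$-Lipschitz. On $D_k$ its gradient is at most $|z|+2/d\le3X/N$, so its oscillation there is at most $6/N$.

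*Type I.* Let $t=u(z)$. Put $\chi_0=\min\{1,N(\tilde h-t)^+\}$ on the inner islands and $\chi_0=0$ elsewhere. This function is $2NX$-Lipschitz and supported in $|w|\le3X$. It is locally constant where $\tilde h>t+1/N$. By Stokes' theorem,
$$2\pi i\,F_S[g]=\sum_k\oint_{\partial D_k}(\mathbf 1_S(k)-\chi_0)\,g\Phi\,dw-2i\int_{\mathbb C\setminus\bigcup D_k}g\Phi\,\bar\partial\chi_0\,dA .$$

If $\tilde h>t+1/N$ throughout $D_k$, then $D_k$ lies in the island of $\lambda_k$ and the $k$-th integrand vanishes. Otherwise $h\le t+7/N$ on $\partial D_k$. Thus $|g\Phi|\le X^qe^{Nt+7}$ wherever an integrand is nonzero. This gives (11).

*Type II.* Let $t=p_{ab}(z)$. Since $n_k\ge2$, the function $g/\Phi$ is entire, and $|g/\Phi|\le X^qe^{-N\tilde h}$ everywhere.

Take a path from $a$ to $b$ on which $h>t-1/N$. It meets the boundary of every $D_k$ that it visits, so $\tilde h>t-7/N$ on it.

If the path meets $|w|=R_z$, keep only its part before the first meeting and, if $b\ne\infty$, its part after the last meeting. Join these parts to infinity by the rays of Lemma 5(b). By Cauchy's theorem the integral is unchanged. Each ray contributes at most $5X^qe^{1-Nt}/(N|z|)$.

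At most two pieces remain, both in $|w|\le3X$. Take a square grid of mesh $1/(NX)$. Replace each piece by a polygonal path with the same endpoints, through a chain of distinct grid squares that the piece meets. The new path has length at most $X^C$, and $\tilde h\ge t-10/N$ on it. This proves (11).

### Step 2. Variation of $u$

If $|\zeta-z|\le|z|/10$, the rays of Lemma 5(b) for $z$ are still ascending to $+\infty$ for the parameter $\zeta$. Truncating paths as in Step 1 therefore gives
$$p_{ab}(\zeta)\ge p_{ab}(z)-R_z|\zeta-z| .$$
Interchanging $z$ and $\zeta$, we obtain
$$|u(\zeta)-u(z)|\le C/N\qquad\text{for }|\zeta-z|\le3\varrho. \tag{12}$$

### Step 3. Duality

Let $f(w)=e^{-Nzw}\prod_l(w-\lambda_l)^{k_l}$ with integers $k_l\ge1$. We need the following form of Mahler's relation:
$$\sum_lk_l\,\operatorname*{Res}_{w=\lambda_j}\frac1{(w-\lambda_l)f(w)}\ \int_{\lambda_a}^{\lambda_b}\frac{f(x)\,dx}{x-\lambda_l}=\delta_{ja}-\delta_{jb}. \tag{13}$$

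To prove it, let $K(w)=\int_{\lambda_a}^{\lambda_b}f(x)(w-x)^{-1}dx$, along a simple polygonal path avoiding the other poles. Since $f$ vanishes at both ends, $K'(w)=\int f'(x)(w-x)^{-1}dx$. Hence
$$\Big(\frac Kf\Big)'(w)=\sum_l\frac{k_l}{(w-\lambda_l)f(w)}\int_{\lambda_a}^{\lambda_b}\frac{f(x)\,dx}{x-\lambda_l}.$$
Near $\lambda_j$, the function $K/f-(\delta_{ja}-\delta_{jb})\log(w-\lambda_j)$ is meromorphic. Taking residues gives (13).

Put
$$\Pi=\prod_k(w-\lambda_k),\qquad \Pi_l=\frac{\Pi}{w-\lambda_l},\qquad g_l=\frac1{(w-\lambda_l)\Pi}.$$
Suppose that exactly one of $a,b$ lies in $S$. Summing (13) over $j\in S$, first with $k_l=n_l-1$ and then with $k_l=n_l+1$, gives
$$\sum_l(n_l-1)F_S[\Pi_l]\,G_{ab}[g_l]=\pm1,\qquad \sum_l(n_l+1)F_S[g_l]\,G_{ab}[\Pi_l]=\pm1. \tag{14}$$

### Step 4. Lower bounds

If $H=F_S$, choose $a\in S$ and $b\notin S$ with $p_{ab}=u_{F_S}$.

If $H=G_{ab}$, the islands of $a$ and $b$ at level $p_{ab}$ are distinct, so one is bounded. Let $S$ be its set of peaks. Again $u_{F_S}=p_{ab}$, and exactly one of $a,b$ lies in $S$.

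In either case, apply (11), with $q=m+1$, to the factors containing $g_l$ in the appropriate identity (14). For some $l$ we get
$$|H[\Pi_l](z)|\ge X^{-Cm}e^{Nu(z)}.$$

Now $H[\Pi_l]=\Pi_l(\varepsilon N^{-1}\partial_z)H$. The polynomial $\Pi_l$ has degree $m-1$, and the moduli of its coefficients sum to at most $2^m$. Cauchy's estimate gives
$$|H[\Pi_l](z)|\le2^m\max_{k<m}\frac{k!}{(N\varrho)^k}\,\max_{|\zeta-z|\le\varrho}|H(\zeta)|\le X^{Cm}\max_{|\zeta-z|\le\varrho}|H(\zeta)| .$$
This completes the proof of (4).

### Step 5. Zeros

By (4) and (12), for a suitable $C$ the function
$$\zeta\mapsto Nu(z)+C\log X-\log|H(\zeta)|$$
is nonnegative and superharmonic on the disc $D(z,3\varrho)$. It is at most $Cm\log X$ at some $\zeta_0$ with $|\zeta_0-z|\le\varrho$. The same bound holds for its mean over $D(\zeta_0,2\varrho)$, which contains $D(z,\varrho)$. Using (12) again,
$$\frac1{\pi\varrho^2}\int_{D(z,\varrho)}\big|\log|H|-Nu\big|\,dA\le Cm\log X.$$

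Integrate this over $|z|\le R+1$. When $|z-\zeta|\le\varrho(\zeta)/2$, the radii $\varrho(z)$ and $\varrho(\zeta)$ agree within a factor $2$. Fubini's theorem therefore gives
$$\int_{|\zeta|\le R}\big|\log|H|-Nu\big|\,dA\le C_R\,m\log(N/d).$$
Since $\nu_H-\mu_H=\frac1{2\pi N}\Delta(\log|H|-Nu)$ on $\Omega$, inequality (5) follows. ∎

### Sharpness in $m$

Take $\omega=(w^m-1)^2$, so that $N=2m$. Expansion at infinity gives
$$E(z)=\sum_{l\ge2}(l-1)\frac{(Nz)^{lm-1}}{(lm-1)!}.$$
Hence, locally uniformly in $1<|z|<3/2$,
$$\limsup_{m\to\infty}\frac1N\log|E(z)|\le\max_{x\in\{1,\,3/2,\,2,\dots\}}x\log\frac{e|z|}x<|z|.$$

On the other hand, the outward radial ray from the root of unity nearest to $\bar z/|z|$ shows that $u_E(z)\ge|z|\cos(\pi/m)$ for large $m$. On each compact subset of this annulus we thus have $|E|\le e^{-cm}e^{Nu_E}$ for some $c>0$ and all large $m$. Here $\log X=O(\log m)$, so the exponent $Cm\log X$ in the lower bound (4) is optimal up to the logarithm.
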